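\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\M}{\mathbb{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Lm}{\mathcal{L}_m}
\newcommand{\ball}{\mathbf{b}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\numberwithin{equation}{section}

\title{Polyharmonic Kernels on Manifolds:\\ A Short Proof of the Decay of
Lagrange Functions\thanks{\emph{Key words:} manifold, polyharmonic kernel,
Lagrange function, Lebesgue constant, weighted energy estimate}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article gives a short proof of the theorem of Hangelbroek, Narcowich
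and Ward on the decay of Lagrange functions for polyharmonic kernels, and
of its consequences: bounded Lebesgue constants, $L_p$ stability of the
Lagrange basis, and $L_p$ bounds for the $L_2$ projector. The equation
satisfied by a Lagrange function is tested once, against an exponentially
weighted function. This treats exponential and algebraic decay together,
with no iteration and no zeros lemma on subdomains, and it works on every
compact, connected Riemannian manifold without boundary. It also lowers the
algebraic term from $h^{2m}$ to $h^{2m+d}$, which we show to be the true
order.
\end{abstract}

\section{Introduction}

Kernel interpolation is a standard way to fit scattered data on spheres and
other manifolds. The usual kernels have global support, yet a change in one
datum is barely felt a few mesh widths away. Hangelbroek, Narcowich and
Ward \cite{HNW2} explained this for kernels that invert a polynomial of
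degree $m$ in the Laplace--Beltrami operator. On a class of compact
$d$-dimensional manifolds, and for centers with small mesh norm $h$ and
mesh ratio $\rho$, they proved that the Lagrange functions satisfy
\begin{equation}\label{old}
|\chi_\xi(x)|\le C\rho^{m-d/2}
\max\Bigl(e^{-\nu\min(\dist(x,\xi),\,\mathrm r_\M)/h},\;h^{2m}\Bigr),
\end{equation}
where $\mathrm r_\M$ is the injectivity radius. The term $h^{2m}$ can be
omitted when the operator annihilates the auxiliary space used in the
interpolation. The same theorems \cite[Theorems 5.3 and 5.5]{HNW2} assert
the H\"older estimate
\begin{equation}\label{oldholder}
|\chi_\xi(x)-\chi_\xi(y)|\le
C_{\rho,\epsilon}\bigl(\dist(x,y)/q\bigr)^\epsilon,\qquad 0<\epsilon\le1,
\end{equation}
where $q$ is the separation distance.

Their proof descends from one of Matveev \cite{Mat}, by way of \cite{HNW1}.
It shows that a fixed fraction of the energy outside a ball lies in a thin
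annulus, and then iterates. For this the energy must be coercive on subsets
of the manifold. The operator is therefore rewritten in terms of covariant
derivatives, under a geometric hypothesis \cite[Assumption 4.1]{HNW2} that
is verified for two-point homogeneous spaces. A zeros lemma, uniform over
annuli and complements of balls, is developed from cone conditions and
star-shaped coverings. General auxiliary spaces require a second version of
the iteration, with a stopping radius.

The later work on kernels known to us quotes these estimates
\cite{FHNWW,HNRW} or takes them as a hypothesis \cite{HR}. Similar
localization results occur in numerical homogenization \cite{MP,OS}. There,
for second order Euclidean problems, Kornhuber, Peterseim and Yserentant
\cite{KPY} simplified the analysis by means of a stable splitting into
local subspaces and a Schwarz iteration.

\paragraph{Goals}
We prove (\ref{old}), (\ref{oldholder}) and the three stability theorems
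\cite[Theorems 5.6--5.8]{HNW2} without decomposing the manifold and without
iterating. The proof of decay rests on two observations.

{\bf Coercivity}. On functions that vanish at the centers, the energy over
the \emph{whole} manifold controls the Sobolev norm at scale $h$. This
follows by integrating the Sobolev inequality for a ball.

{\bf Weights}. Multiplication by a weight preserves zeros, and conjugation
by a weight that varies slowly at scale $h$ hardly changes the energy. So
the elementary comparison of $\chi_\xi$ with a bump function remains valid
in an exponentially weighted norm, and in that norm it yields decay.

These devices have a long history. Exponential conjugation is the method of
Combes and Thomas \cite{CT} and Agmon \cite{Ag}; Davies \cite{Da} applied
it to forms of higher order. Weights centered at the point of evaluation
are familiar from maximum norm estimates for finite elements \cite{Ni}.
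Global inequalities like our Lemma~\ref{zeros} are due to Pesenson
\cite{Pe}, and the comparison with a bump appears in \cite{HNW1,HNW2}. Our
contribution is to show that together they replace the argument described
above. No lemma of \cite{HNW2} is used. We do not recover its zeros lemma
for Lipschitz domains, which is of independent interest, and our threshold
for $h$ is not given by the same formula as the one there.

\paragraph{Kernels}
We treat the full class of kernels in \cite[Definition 3.2]{HNW2}, with the
geometric hypothesis removed. The class contains the restricted surface
splines on spheres and the surface splines on $SO(3)$. It was conjectured
in \cite[Section 5]{HNW2} that the decay is exponential on odd-dimensional
spheres, as it is on even-dimensional ones. We will see that this fails
with the auxiliary space used there, but holds if that space is dropped.

\paragraph{Outline}
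Section~\ref{s:background} lists the textbook facts that we need, and
Section~\ref{s:kernels} derives the equation satisfied by an interpolant.
The two observations above are proved in Section~\ref{s:forms}.
Section~\ref{s:lagrange} contains the main result, Theorem~\ref{decay}, and
its consequences. That theorem gives (\ref{oldholder}) for
$\epsilon<m-d/2$, which is the range covered by the proof in \cite{HNW2}.
The remaining exponents, which arise only when $2m-d\le2$, are supplied in
the appendix.

\section{Background}\label{s:background}

Let $\M$ be a compact, connected $C^\infty$ Riemannian manifold of
dimension $d$, without boundary, and let $m>d/2$ be an integer. Functions
are real valued. Unless we say otherwise, $C$ and $c$ denote positive
constants that depend only on $\M$, on $m$, and on any parameter shown as a
subscript.

Write $\mu$ for the volume measure, $\|\cdot\|_p$ for the norm of
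$L_p(\M)$, and $\ball(x,t)$ for an open geodesic ball. Put
$r_0:=\min(1,\mathrm r_\M/2)$. We have $\mu(\ball(x,t))\le Ct^d$ for all
$t>0$, and $\mu(\ball(x,t))\ge ct^d$ for $t\le r_0$. The upper bound gives
\begin{equation}\label{integral}
\int_\M\bigl(1+\dist(x,y)/t\bigr)^{-\gamma}\dmu(y)\le C_\gamma t^d,
\qquad \gamma>d .
\end{equation}

\paragraph{Sobolev spaces}
Let $\Delta=\nabla^*\nabla$ be the nonnegative Laplace--Beltrami operator,
with eigenvalues $\lambda_j$ and an orthonormal basis of eigenfunctions
$\varphi_j$, and let $\hat u(j):=\int u\varphi_j\dmu$. We use two standard
facts \cite[Chapters 4 and 5]{Tay}. The first is the spectral description
of $W_2^k(\M)$:
\begin{equation}\label{spectral}
\sum_{i=0}^k\|\nabla^iu\|_2^2\asymp\sum_j(1+\lambda_j)^k\hat u(j)^2,
\qquad 0\le k\le m.
\end{equation}
The second is the Sobolev embedding theorem, which we state at scale
$r\le r_0$. Define
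\[
|u|_r:=\Bigl(\sum_{k=0}^m r^{2k}|\nabla^ku|^2\Bigr)^{1/2},\qquad
\|u\|_{r,\Omega}:=\Bigl(\int_\Omega|u|_r^2\dmu\Bigr)^{1/2}.
\]
If $y\in\ball(x,r)$, $0<\epsilon\le1$ and $\epsilon<m-d/2$, then
\begin{align}
|u(x)|&\le Cr^{-d/2}\|u\|_{r,\ball(x,r)},\label{sob}\\
|u(x)-u(y)|&\le C_\epsilon\bigl(\dist(x,y)/r\bigr)^\epsilon\,
r^{-d/2}\|u\|_{r,\ball(x,r)}.\label{morrey}
\end{align}
This is the embedding $W_2^m\subset C^{0,\epsilon}$ on the Euclidean unit
ball, applied to $u(\Exp_x(r\,\cdot))$. The constants are uniform because,
by compactness, the metric in normal coordinates, its inverse and their
derivatives are bounded independently of $x$. The value $\epsilon=1/4$ is
always allowed.

\subsection{Notation}
For a finite set $\Xi\subset\M$ with at least two points, put
\[
h:=\max_{x\in\M}\dist(x,\Xi),\qquad
q:=\min_{\xi,\zeta\in\Xi,\ \xi\ne\zeta}\dist(\xi,\zeta),\qquad
\rho:=h/q .
\]
Considering a midpoint of a closest pair shows that $q\le2h$.

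Fix a smooth $\sigma:[0,\infty)\to[0,1]$ that equals $1$ near $0$ and
vanishes on $[1/2,\infty)$. For $t\le r_0$, the bump
$\phi_{z,t}:=\sigma(\dist(\cdot,z)/t)$ satisfies
$|\nabla^k\phi_{z,t}|\le Ct^{-k}$ for $k\le2m$.

\section{Interpolation by Kernels}\label{s:kernels}

\begin{definition}\label{kernel}
Let $Q(\lambda)=\sum_{l=0}^mc_l\lambda^l$ be a real polynomial with
$c_m>0$, and let $\J$ be a finite set of indices containing every $j$ with
$Q(\lambda_j)\le0$. A kernel
$k_m(x,y)=\sum_j\tilde k(j)\varphi_j(x)\varphi_j(y)$ is polyharmonic if
$\tilde k(j)=1/Q(\lambda_j)$ for all $j\notin\J$.
\end{definition}

For each $y$ the series converges in $W_2^m(\M)$, by (\ref{spectral}) and
the boundedness of point evaluation. Let $\Lm:=Q(\Delta)$, and let $P$ be
the orthogonal projector onto the auxiliary space
$\Pi_\J:=\operatorname{span}\{\varphi_j:j\in\J\}$. Interpolants are taken
from the space $S$ of functions
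\begin{equation}\label{space}
s=\sum_{\zeta\in\Xi}a_\zeta k_m(\cdot,\zeta)+g,\qquad g\in\Pi_\J,\qquad
\sum_{\zeta\in\Xi}a_\zeta\varphi_j(\zeta)=0\quad(j\in\J).
\end{equation}
The Lagrange function $\chi_\xi\in S$ is specified by
$\chi_\xi(\zeta)=\delta_{\xi,\zeta}$ for $\zeta\in\Xi$. Rescaling the
kernel does not change $S$, so we assume from now on that $c_m=1$.

For $u,v\in W_2^m(\M)$, define the energy form
\[
[u,v]:=\sum_jQ(\lambda_j)\hat u(j)\hat v(j).
\]
For $s$ as in (\ref{space}), the sum $\sum_\zeta a_\zeta\varphi_j(\zeta)$
equals $Q(\lambda_j)\hat s(j)$ when $j\notin\J$, and it vanishes when
$j\in\J$. Multiplying by $\hat v(j)$ and summing over $j$ gives
\begin{equation}\label{weak}
[s,v]=\sum_{\zeta\in\Xi}a_\zeta v(\zeta)+\int_\M(\Lm Ps)\,v\dmu,
\qquad v\in W_2^m(\M).
\end{equation}
The auxiliary space enters only through the last term, for which we have
\begin{equation}\label{Lambda}
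\|\Lm Ps\|_\infty\le\Lambda\|s\|_1,\qquad
\Lambda:=\sum_{j\in\J}|Q(\lambda_j)|\,\|\varphi_j\|_\infty^2 .
\end{equation}
Note that $\Lambda=0$ exactly when $\Lm$ annihilates $\Pi_\J$.

\section{Operators and quadratic forms}\label{s:forms}

We work at the scale $r:=Kh$, where $K\ge2$ is fixed in the next lemma. In
particular $q\le r$. Throughout this section, $h$ is assumed small enough
that
\begin{equation}\label{small}
r\le r_0\qquad\text{and}\qquad\sum_{l<m}|c_l|\,r^{2(m-l)}\le\tfrac12 .
\end{equation}

\subsection{Functions that vanish at the centers}

\begin{lemma}\label{zeros}
There is $K\ge2$, depending only on $\M$ and $m$, such that every
$u\in W_2^m(\M)$ vanishing on $\Xi$ satisfies
$\|u\|_{r,\M}^2\le Cr^{2m}[u,u]$.
\end{lemma}

\begin{proof}
Let $\lambda\ge0$ and $t=r^2\lambda$. By (\ref{small}), we have
$1+r^{2m}Q(\lambda)\ge\frac12(1+t^m)$, while
$\sum_{k\le m}r^{2k}(1+\lambda)^k\le C(1+t^m)$. So (\ref{spectral}) gives
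\[
\|u\|_{r,\M}^2\le C_1\bigl(r^{2m}[u,u]+\|u\|_2^2\bigr).
\]
Every $x$ lies within $r/K$ of a zero of $u$. By (\ref{morrey}) with
$\epsilon=1/4$, it follows that
$u(x)^2\le CK^{-1/2}r^{-d}\int_{\ball(x,r)}|u|_r^2\dmu$. Integrating in $x$
and using Fubini's theorem, we get
\[
\|u\|_2^2\le C_2K^{-1/2}\|u\|_{r,\M}^2 .
\]
Neither $C_1$ nor $C_2$ depends on $K$. Choose $K$ so that
$C_1C_2K^{-1/2}\le\frac12$.
\end{proof}

\subsection{Conjugating the form by a weight}

To obtain a smooth substitute for the distance, fix any smooth embedding of
$\M$ in a Euclidean space. By compactness, the Euclidean distance $|y-x|$
is comparable to $\dist(x,y)$. For $x\in\M$ and $0<\tau\le1$, put
\[
\psi(y):=\sqrt{1+|y-x|^2/r^2},\qquad w:=e^{-\tau\psi},\qquad
\beta(u,v):=r^{2m}[w^{-1}u,\,wv].
\]
Each derivative of positive order of $z\mapsto\sqrt{1+|z|^2}$ is bounded.
Hence, for $1\le k\le m$, the chain rule gives $|\nabla^k\psi|\le Cr^{-k}$,
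and then $|\nabla^kw^{\pm1}|\le C\tau r^{-k}w^{\pm1}$. By the product rule,
\begin{equation}\label{leibniz}
r^l\bigl|\nabla^l(w^{\pm1}u)-w^{\pm1}\nabla^lu\bigr|
\le C\tau\,w^{\pm1}|u|_r,\qquad 0\le l\le m,
\end{equation}
with $C$ independent of $\tau$, $r$ and $x$. In particular
$|w^{\pm1}u|_r\le Cw^{\pm1}|u|_r$ for every $u$, and therefore
\begin{equation}\label{compare}
c\,w|u|_r\le|wu|_r\le Cw|u|_r .
\end{equation}

\begin{lemma}\label{conjugate}
There is $\tau\in(0,1]$, depending only on $\M$ and $m$, such that for all
$x\in\M$ and all $u,v\in W_2^m(\M)$,
\[
|\beta(u,v)|\le C\|u\|_{r,\M}\|v\|_{r,\M},\qquad\text{and}\qquad
\beta(u,u)\ge c\|u\|_{r,\M}^2\quad\text{if }u|_\Xi=0 .
\]
\end{lemma}

\begin{proof}
Put $D^{2i}:=\Delta^i$ and $D^{2i+1}:=\nabla\Delta^i$. By Green's formula,
\[
r^{2m}[u,v]=\sum_{l=0}^mc_lr^{2(m-l)}
\int_\M\langle r^lD^lu,\,r^lD^lv\rangle\dmu ,
\]
and $|c_l|r^{2(m-l)}\le1$ by (\ref{small}). Up to sign, $D^lu$ is a
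contraction of $\nabla^lu$ with the metric. Thus $|r^lD^lu|\le C|u|_r$, so
that $r^{2m}|[u,v]|\le C\|u\|_{r,\M}\|v\|_{r,\M}$. For the same reason,
(\ref{leibniz}) gives
\[
r^lD^l(w^{-1}u)=w^{-1}(r^lD^lu+R_l),\qquad
r^lD^l(wv)=w\,(r^lD^lv+R_l'),
\]
where $|R_l|\le C\tau|u|_r$ and $|R_l'|\le C\tau|v|_r$. The factors
$w^{-1}$ and $w$ cancel in the inner product, leaving
\[
\bigl|\beta(u,v)-r^{2m}[u,v]\bigr|\le C\tau\|u\|_{r,\M}\|v\|_{r,\M}.
\]
This proves the first assertion. The second follows from
Lemma~\ref{zeros} once $\tau$ is small.
\end{proof}

\section{The Lagrange function}\label{s:lagrange}

The numbers $K$ and $\tau$ are now fixed, and constants may depend on them.

\subsection{Decay}

\begin{theorem}\label{decay}
Let $k_m$ be a polyharmonic kernel on $\M$. There are $\nu,C>0$, depending
only on $\M$ and $m$, and $H>0$, depending only on $\M$, $Q$ and $\Lambda$,
with the following property. If $h\le H$, then the Lagrange functions
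exist, are unique, and satisfy
\begin{equation}\label{pointwise}
|\chi_\xi(x)|\le CE_\xi(x),\qquad
E_\xi(x):=\rho^{m-d/2}\Bigl(e^{-\nu\dist(x,\xi)/h}+\Lambda h^{2m+d}\Bigr).
\end{equation}
Moreover, if $0<\epsilon\le1$, $\epsilon<m-d/2$ and $\dist(x,y)\le h$, then
\begin{equation}\label{holder}
|\chi_\xi(x)-\chi_\xi(y)|\le
C_\epsilon\bigl(\dist(x,y)/h\bigr)^\epsilon E_\xi(x).
\end{equation}
\end{theorem}

\begin{proof}
Take $H$ so small that $h\le H$ implies (\ref{small}) and
\begin{equation}\label{smallLambda}
\Lambda h^{d/2}\le1 .
\end{equation}
Then $\Lambda h^{2m}\le h^m$. After decreasing $H$, we may therefore assume
that the factor $C\Lambda h^{2m}$, which occurs twice below, is at most
$1/2$.

Suppose that the function $s$ in (\ref{space}) vanishes on $\Xi$. By
Lemma~\ref{zeros}, (\ref{weak}) and (\ref{Lambda}), we have
$\|s\|_2^2\le Cr^{2m}[s,s]\le C\Lambda h^{2m}\|s\|_2^2$, so $s=0$. Then
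(\ref{weak}) forces every $a_\zeta$ to vanish, and $g=0$ as well. The
square linear system for interpolation is thus nonsingular.

Fix $\xi\in\Xi$ and $x\in\M$, and let $w$ be the weight centered at $x$.
Put
\[
f:=\Lm P\chi_\xi,\qquad\phi:=\phi_{\xi,q},\qquad u:=w(\chi_\xi-\phi).
\]
Both $u$ and $wu$ vanish on $\Xi$. Taking $v=wu$ in (\ref{weak}) gives
$\beta(w\chi_\xi,u)=r^{2m}\int fwu\dmu$. By Lemma~\ref{conjugate},
\begin{align*}
c\|u\|_{r,\M}^2\le\beta(u,u)
&=r^{2m}\int_\M fwu\dmu-\beta(w\phi,u)\\
&\le C\bigl(r^{2m}\|f\|_\infty\|w\|_2+\|w\phi\|_{r,\M}\bigr)\|u\|_{r,\M}.
\end{align*}
Since $w\chi_\xi=u+w\phi$, it follows that
\begin{equation}\label{weighted}
\|w\chi_\xi\|_{r,\M}\le
C\bigl(\|w\phi\|_{r,\M}+r^{2m}\|f\|_\infty\|w\|_2\bigr).
\end{equation}

It remains to evaluate the terms in (\ref{weighted}). We have
$w(y)\le e^{-\nu\dist(x,y)/h}$ with $\nu=c\tau/K$, so
$\|w\|_2\le Cr^{d/2}$ by (\ref{integral}). The bump is supported in
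$\ball(\xi,q)$, where $w\le Ce^{-\nu\dist(x,\xi)/h}$, and it satisfies
$|\phi|_r\le C(r/q)^m$. So (\ref{compare}) gives
\[
\|w\phi\|_{r,\M}\le C(r/q)^mq^{d/2}e^{-\nu\dist(x,\xi)/h}
\le Cr^{d/2}\rho^{m-d/2}e^{-\nu\dist(x,\xi)/h}.
\]
Finally, $w\ge c$ on $\ball(x,r)$. Using (\ref{compare}) and
(\ref{Lambda}), we arrive at
\begin{equation}\label{local}
r^{-d/2}\|\chi_\xi\|_{r,\ball(x,r)}\le
C\Bigl(\rho^{m-d/2}e^{-\nu\dist(x,\xi)/h}
+\Lambda h^{2m}\|\chi_\xi\|_1\Bigr).
\end{equation}
By (\ref{sob}), the left side controls $|\chi_\xi(x)|$. Integration in $x$
yields
$\|\chi_\xi\|_1\le C\rho^{m-d/2}h^d+C\Lambda h^{2m}\|\chi_\xi\|_1$, and
hence
\begin{equation}\label{L1}
\|\chi_\xi\|_1\le C\rho^{m-d/2}h^d .
\end{equation}
The right side of (\ref{local}) is therefore at most $CE_\xi(x)$. Now
(\ref{sob}) gives (\ref{pointwise}), and (\ref{morrey}) gives
(\ref{holder}).
\end{proof}

When $\Lm$ annihilates $\Pi_\J$, we have $\Lambda=0$, and (\ref{pointwise})
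gives the exponential bound of \cite[Theorem 5.3]{HNW2}. In general
$\Lambda h^{2m+d}\le h^{2m}$ by (\ref{smallLambda}), so (\ref{pointwise})
implies the bound (\ref{old}) of \cite[Theorem 5.5]{HNW2}. For
$\epsilon<m-d/2$, the estimate (\ref{oldholder}) follows from
(\ref{holder}) if $\dist(x,y)\le h$, and from (\ref{pointwise}) otherwise.
The other exponents are covered by Proposition~\ref{lipschitz}.

\subsection{Implications for Interpolation and Approximation}

In this subsection $h\le H$, and constants may also depend on an upper
bound for $\rho$. Put $\theta_\gamma(x,y):=(1+\dist(x,y)/h)^{-\gamma}$ and
$N:=2m+d/2$. By (\ref{smallLambda}) and the finiteness of the diameter,
$\Lambda h^{2m+d}\le h^N\le C\theta_N$. Thus a single bound covers both
kinds of decay:
\begin{equation}\label{envelope}
E_\xi(x)\le C\theta_N(x,\xi).
\end{equation}
The balls $\ball(\xi,q/2)$ are disjoint, and on each of them
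$\theta_\gamma(x,\cdot)$ varies by a bounded factor. So (\ref{integral})
gives
\begin{equation}\label{sum}
\sup_{x\in\M}\sum_{\xi\in\Xi}\theta_\gamma(x,\xi)\le C_\gamma,
\qquad\gamma>d .
\end{equation}
By Schur's test, a matrix whose entries are bounded in absolute value by
$\theta_\gamma(\xi,\zeta)$, with $\gamma>d$, has norm at most $C_\gamma$ on
every $\ell_p(\Xi)$.

\begin{theorem}[Lebesgue Constant]\label{lebesgue}
We have $\sup_{x\in\M}\sum_{\xi\in\Xi}|\chi_\xi(x)|\le C$.
\end{theorem}

\begin{proof}
Combine (\ref{pointwise}), (\ref{envelope}) and (\ref{sum}).
\end{proof}

As in \cite{HNSW}, the lower bound in the next result comes from H\"older
continuity near the centers.

\begin{theorem}[Stability of Lagrange Basis]\label{stability}
For $1\le p\le\infty$ and $s=\sum_\xi A_\xi\chi_\xi$,
\[
c\,q^{d/p}\|A\|_{\ell_p}\le\|s\|_p\le Cq^{d/p}\|A\|_{\ell_p}.
\]
\end{theorem}

\begin{proof}
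The upper bound holds for $p=\infty$ by Theorem~\ref{lebesgue}, for $p=1$
by (\ref{L1}), and for the other $p$ by the Riesz--Thorin theorem. Let
$0<\delta\le1/2$. Since $s(\zeta)=A_\zeta$, (\ref{holder}) and
(\ref{envelope}) give
\[
|A_\zeta|\le\inf_{\ball(\zeta,\delta q)}|s|
+C\delta^{1/4}\sum_{\xi\in\Xi}\theta_N(\zeta,\xi)|A_\xi| .
\]
These balls are disjoint and have volume at least $c(\delta q)^d$. Taking
$\ell_p$ norms, we get
$\|A\|_{\ell_p}\le C(\delta q)^{-d/p}\|s\|_p+C\delta^{1/4}\|A\|_{\ell_p}$.
Choose $\delta$ so that $C\delta^{1/4}\le1/2$.
\end{proof}

The last consequence reduces, again as in \cite{HNSW}, to a bound for the
inverse of the Gram matrix. That bound is of the type proved by Jaffard
\cite{Ja}. We obtain it directly by conjugating with a weight once more.

\begin{theorem}[$L_2$ Projector]\label{projector}
The orthogonal projector $T_\Xi$ of $L_2(\M)$ onto $S$ satisfies
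$\|T_\Xi F\|_p\le C\|F\|_p$ for $1\le p\le\infty$.
\end{theorem}

\begin{proof}
By self-adjointness and the Riesz--Thorin theorem, it is enough to treat
$p=\infty$. Write $T_\Xi F=\sum_\xi A_\xi\chi_\xi$. Then $GA=b$, where
\[
G_{\xi,\zeta}:=q^{-d}\int_\M\chi_\xi\chi_\zeta\dmu,\qquad
b_\xi:=q^{-d}\int_\M F\chi_\xi\dmu .
\]
By (\ref{L1}), $|b_\xi|\le C\|F\|_\infty$. By Theorem~\ref{stability}, the
eigenvalues of $G$ are at least $c$. Also,
$|G_{\xi,\zeta}|\le C\theta_N(\xi,\zeta)$ by (\ref{envelope}) and
(\ref{integral}), because every point of $\M$ is at distance at least
$\dist(\xi,\zeta)/2$ from one of $\xi$ and $\zeta$.

Fix $\eta\in\Xi$ and $0<\delta\le1$, and let $W$ be the diagonal matrix
with entries $\omega_\xi:=(1+\delta\dist(\xi,\eta)/h)^{-m}$. With
$t=\dist(\xi,\zeta)/h$, the triangle inequality gives
\[
|\omega_\xi/\omega_\zeta-1|\le(1+\delta t)^m-1\le\delta(1+t)^m .
\]
So the entries of $WGW^{-1}-G$ are bounded by
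$C\delta\,\theta_{N-m}(\xi,\zeta)$. Since $N-m>d$, this matrix has $\ell_2$
norm at most $C\delta$. For a fixed small $\delta$, the matrix $WGW^{-1}$
is thus uniformly bounded below on $\ell_2$. It maps $WA$ to $Wb$, and so
\[
|A_\eta|\le\|WA\|_{\ell_2}\le C\|Wb\|_{\ell_2}\le C\|F\|_\infty .
\]
The last step uses $\omega_\xi^2\le\delta^{-2m}\theta_{2m}(\xi,\eta)$ and
(\ref{sum}). Theorem~\ref{lebesgue} completes the proof.
\end{proof}

\subsection{Spheres and $SO(3)$}

Before turning to the examples, we show that for quasi-uniform centers the
algebraic term in (\ref{pointwise}) has the correct order whenever it is
present.

\begin{proposition}\label{sharp}
Suppose that $\Lambda\ne0$. There are $c,\delta>0$, depending only on $\M$,
$Q$ and $\J$, such that whenever $h\le\min(H,\delta/3)$, some $\xi\in\Xi$
and $x\in\M$ satisfy
\[
\dist(x,\xi)\ge\delta\qquad\text{and}\qquad|\chi_\xi(x)|\ge c\,q^{2m+d}.
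\]
\end{proposition}

\begin{proof}
Here constants may depend on $Q$ and $\J$. Put $f_\xi:=\Lm P\chi_\xi$, and
pick $j\in\J$ with $Q(\lambda_j)\ne0$. Since $\varphi_j\in S$, we have
$\varphi_j=\sum_\xi\varphi_j(\xi)\chi_\xi$, and so
$Q(\lambda_j)\varphi_j=\sum_\xi\varphi_j(\xi)f_\xi$. There are at most
$Cq^{-d}$ terms, so $\|f_\xi\|_\infty\ge cq^d$ for some $\xi$.

On the finite dimensional space $\Pi_\J$ we have
$\|\nabla f\|_\infty\le C\|f\|_\infty$. Hence, for a fixed
$\delta\le r_0/5$, there is a ball $\ball(z,5\delta)$ on which $f_\xi$ has
one sign and $|f_\xi|\ge cq^d$. Take $z'$ with $\dist(z,z')=4\delta$. One
of $z$ and $z'$, call it $y$, is at distance at least $2\delta$ from $\xi$.
Choose a center within $h$ of $y$, and a point $y'$ at distance $q/2$ from
that center. The bump $\phi:=\phi_{y',q/2}$ vanishes on $\Xi$ and is
supported in $\ball(y,3h)\subset\ball(y,\delta)\subset\ball(z,5\delta)$. By
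(\ref{weak}),
\[
cq^{2d}\le\Bigl|\int_\M f_\xi\phi\dmu\Bigr|
=\Bigl|\int_\M\chi_\xi\,\Lm\phi\dmu\Bigr|
\le Cq^{d-2m}\sup_{\ball(y,\delta)}|\chi_\xi| .\qedhere
\]
\end{proof}

We take the expansions of the surface splines from
\cite[Examples 2 and 3]{HNW2}. Up to a constant factor, the restricted
surface spline on $\mathbb S^d$ is polyharmonic. Its auxiliary space
consists of the spherical harmonics of degree $\ell\le m-d/2$, and $\Lm$
acts in degree $\ell$ as multiplication by
\[
\prod_{i=1}^m\Bigl(\bigl(\ell+\tfrac{d-1}2\bigr)^2-\bigl(i-\tfrac12\bigr)^2\Bigr).
\]
For even $d$ this vanishes when $\ell\le m-d/2$, so $\Lambda=0$ and the
decay is exponential. For odd $d$ it never vanishes, and
Proposition~\ref{sharp} rules out the conjectured exponential bound. The
same conclusion holds on $SO(3)$, where the multipliers
$\prod_{i=0}^{m-1}\bigl((\ell+\frac12)^2-i^2\bigr)$ are nonzero and the
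auxiliary space contains the constants.

In these last two cases, however, $\tilde k(j)=1/Q(\lambda_j)$ for
\emph{every} $j$. Suppose that we interpolate by sums
$\sum_\zeta a_\zeta k_m(\cdot,\zeta)$, with no auxiliary function and no
side conditions. Then (\ref{weak}) holds without its integral term. The
proof of Theorem~\ref{decay} uses the kernel only through (\ref{weak}), and
it does not need $\Lm$ to be positive. It shows that, for small $h$, this
interpolation problem is uniquely solvable and its Lagrange functions decay
exponentially.

\appendix
\section{A Lipschitz Estimate}

Together with (\ref{pointwise}), the following result gives
(\ref{oldholder}) for all $0<\epsilon\le1$. It adds to Theorem~\ref{decay}
only when $2m-d$ is $1$ or $2$.

We use interior $L_p$ regularity in the following form; see \cite{ADN} and
\cite[Chapter 13]{Tay}. Write $B_t$ for the ball of radius $t$ about the
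origin of $\RR^d$. Let $L$ be elliptic of order $2m$, with smooth real
coefficients on $\overline{B_1}$, and let $1<p<\infty$. If $V$ and the
distribution $LV$ belong to $L_p(B_1)$, then
\begin{equation}\label{interior}
\|V\|_{W_p^{2m}(B_{1/2})}\le
C\bigl(\|LV\|_{L_p(B_1)}+\|V\|_{L_p(B_1)}\bigr),
\end{equation}
where $C$ depends only on $d$, $m$, $p$, the ellipticity constant, and
bounds for the coefficients and their derivatives.

\begin{proposition}\label{lipschitz}
If $h\le H$, then
$|\chi_\xi(x)-\chi_\xi(y)|\le C\rho^{m-d/2}\dist(x,y)/q$ for all
$x,y\in\M$.
\end{proposition}

\begin{proof}
Put $R:=\rho^{m-d/2}$. It suffices to show that $\chi_\xi$ has Lipschitz
constant at most $CR/q$ near each $x\in\M$. If $\dist(x,\Xi)<q/4$, let $z$
be the nearest center and let $t=q/2$. Otherwise, let $z=x$ and $t=q/4$. In
both cases $x\in\ball(z,t/2)$, and $\ball(z,t)$ contains no center except
possibly $z$.

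In the coordinates $y\mapsto\Exp_z(ty)$, $y\in B_1$, the function
$\chi_\xi$ becomes a function $U$, and $t^{2m}\Lm$ becomes an operator $L$.
By (\ref{small}), $L$ is uniformly elliptic and its coefficients have
uniformly bounded derivatives of each order. Its principal part at the
origin is $L_0:=(-\sum_i\partial_i^2)^m$. Equation (\ref{weak}) becomes
\[
LU=\alpha\delta_0+F
\]
for some number $\alpha$. Here $|U|+|F|\le CR$, by (\ref{pointwise}),
(\ref{Lambda}), (\ref{L1}) and (\ref{smallLambda}). Testing against
$\sigma(|y|)$ shows that $|\alpha|\le CR$ too.

The operator $L_0$ has a fundamental solution $\Gamma$ that is a multiple
of $|y|^{2m-d}$ for odd $d$, and of $|y|^{2m-d}\log|y|$ for even $d$. This
function is Lipschitz on $B_1$. Away from the origin, its derivatives of
order less than $2m$ are $O(|y|^{1-d})$, and those of order $2m$ are
$O(|y|^{-d})$. The top order coefficients of $L-L_0$ are $O(|y|)$. Thus,
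when we integrate by parts outside $B_\delta$, the boundary terms are
$o(1)$ as $\delta\to0$, and the distribution $(L-L_0)\Gamma$ is a function
bounded by $C|y|^{1-d}$. It belongs to $L_p(B_1)$ for $p=1+1/d$.

Apply (\ref{interior}) to $V:=U-\alpha\Gamma$, for which
$LV=F-\alpha(L-L_0)\Gamma$. We get $\|V\|_{W_p^{2m}(B_{1/2})}\le CR$. Since
$2m-d/p>1$, the Sobolev embedding theorem gives $|\nabla V|\le CR$ on
$B_{1/2}$. So $U=V+\alpha\Gamma$ has Lipschitz constant at most $CR$ there,
and rescaling completes the proof.
\end{proof}

\end{document}
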